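\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\aux}{\mathsf{aux}}

\begin{document}

\title{A short proof for Hamiltonian Cycle on graphs of bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergougnoux, Kant\'e, and Kwon showed that \textsc{Hamiltonian Cycle} has an $n^{O(k)}$-time algorithm on $n$-vertex graphs given with a clique-width $k$-expression. We give a short, self-contained proof of their theorem, with the slightly better running time $O((3n)^{2k}\, n^3 k\log n)$.

The proof rests on one exchange lemma: the part of a Hamiltonian cycle inside a vertex set can be replaced by any equivalent system of paths, without changing the cycle outside that set. This allows a direct induction on Hamiltonian cycles of the input graph. It needs no Eulerian trails, no representation relation, and no separate treatment of the clique-width operations.
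\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

On graphs of bounded \emph{tree-width}, \textsc{Hamiltonian Cycle} is one of the many problems that Courcelle's theorem~\cite{Courcelle90} solves in linear time. \emph{Clique-width}~\cite{CourcelleO00} is a more general parameter, which stays small on many dense graphs. It has a meta-theorem of its own~\cite{CourcelleMR00}, but that theorem does not cover Hamiltonicity. Indeed, Fomin, Golovach, Lokshtanov, and Saurabh~\cite{FominGLS10} proved that the problem is $\mathsf{W}[1]$-hard for this parameter.

For graphs given with a $k$-expression, Espelage, Gurski, and Wanke~\cite{EspelageGW01} obtained the running time $n^{O(k^2)}$. Bergougnoux, Kant\'e, and Kwon~\cite{BergougnouxKK20} lowered it to
\begin{equation}\label{eq:bkk}
O\bigl(n^{2k+5}\cdot 2^{2k(\log_2 k+1)}\cdot k^3\log_2(nk)\bigr).
\end{equation}
A lower bound of the form $n^{\Omega(k)}$, conditional on the Exponential Time Hypothesis, appears in~\cite{FominGLSZ19}.

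The proof of \eqref{eq:bkk} has three layers. It first translates Hamiltonian cycles into red-blue Eulerian trails of an auxiliary multigraph and back, using an irredundant expression. It then applies Kotzig's characterization of such trails~\cite{Kotzig68}. Finally, it defines a representation relation that quantifies over all blue multigraphs, and shows in three separate lemmas that relabeling, disjoint union, and edge addition preserve it. The later $n^{O(k)}$-time algorithms for fusion-width~\cite{ChekanK23} and multi-clique-width~\cite{BergougnouxCK26} extend this machinery to further operations.

\medskip
\paragraph{\bf Our Contribution and Approach} We replace the three layers by one exchange lemma and one induction, and obtain the following.

\begin{theorem}\label{thm:main}
Let $G$ be a graph on $n$ vertices, given together with a $k$-expression. In time $O((3n)^{2k}\, n^3 k\log n)$, one can find a Hamiltonian cycle of $G$ or decide that there is none.
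\end{theorem}

Since $3^{2k}\le \frac94 (2k)^{2k}=\frac94\, 2^{2k(\log_2 k+1)}$ for all $k\ge 1$, this implies the bound~\eqref{eq:bkk}.

From the expression we keep only the binary tree of its disjoint unions. For each vertex set $X$ of this tree, the algorithm stores a few systems of paths covering $X$. The invariant is that every Hamiltonian cycle can be rerouted so that it uses a stored system inside $X$ and \emph{stays the same outside $X$}. The second requirement is what makes the proof short. Rerouting at one child of a node cannot spoil what was achieved at the other child, so the two tables combine with no further argument. The edges between the children are then added one by one, using the same exchange lemma.

Several ingredients are not new. The auxiliary multigraph comes from~\cite{EspelageGW01}. Keeping only its degrees and components is the key idea of~\cite{BergougnouxKK20}, where edges are also added one by one. The trees we use are the layouts that define module-width, see Rao~\cite{Rao08}. S\ae ther and Telle~\cite{SaetherT16} also store path systems along such trees, and exchange them across a split. Merging two cycles by a switch is the classical device behind the theorems of Euler and Kotzig; we apply it directly in $G$. Our contribution is the form of Lemma~\ref{lem:exchange} and the induction it permits. Every lemma we need is proved below.

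\medskip
\paragraph{\bf Overview} Section~\ref{sec:prelim} extracts the tree from the expression, and Section~\ref{sec:partial} defines partial solutions and their signatures. The exchange lemma is in Section~\ref{sec:exchange}, and the algorithm is in Section~\ref{sec:algo}. Section~\ref{sec:directed} treats digraphs, and Section~\ref{sec:conclusion} closes with a remark and a question.

\section{Preliminaries}\label{sec:prelim}

\paragraph{\bf Graphs.} Throughout, $G=(V,E)$ is a simple graph with $n\ge 3$ vertices. We view a Hamiltonian cycle $C$ as a spanning subgraph of $G$. For $X\subseteq V$, the graph $C[X]$ consists of $X$ and the edges of $C$ with both endpoints in $X$, and $C-X:=C[V\setminus X]$. Two vertices $u,u'\in X$ are \emph{twins in $X$} if they have the same neighbors in $V\setminus X$. This is an equivalence relation, and its classes are the \emph{twin classes} of $X$.

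\medskip
\paragraph{\bf Clique-width.} A \emph{$k$-expression} builds a graph with vertex labels in $\{1,\dots,k\}$ by four operations: create a labeled vertex; take a disjoint union; change every label $i$ to $j$; and, for $i\ne j$, join all vertices labeled $i$ to all vertices labeled $j$. As in~\cite{BergougnouxKK20}, the given expression is assumed to have $O(nk^2)$ operations. For a longer one, add the time needed to read it.

\medskip
\paragraph{\bf Layouts.} A \emph{layout} of $G$ is a rooted tree whose leaves are the vertices of $G$ and whose other nodes have two children each. We identify a node with the set of leaves below it. Thus the root is $V$, and each internal node is the disjoint union of its children. The \emph{width} of a layout is the largest number of twin classes of a node. The next observation is standard~\cite{Rao08}.

\begin{lemma}\label{lem:layout}
A $k$-expression of $G$ yields, in linear time, a layout of width at most $k$.
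\end{lemma}
\begin{proof}
Suppress the unary operations in the parse tree. Each remaining node $X$ is the vertex set of a subexpression. All edges between $X$ and $V\setminus X$ are created by later operations, and these treat two vertices alike if they have the same label in the subexpression. Such vertices are therefore twins in $X$.
\end{proof}

\section{Partial solutions and their signatures}\label{sec:partial}

A \emph{partial solution} of $X\subseteq V$ is a subgraph $P$ of $G$ with vertex set $X$ whose components are paths. Every path has two \emph{ends}; a one-vertex path has both of them at its only vertex. So a vertex $v$ carries $2-\deg_P(v)$ ends.

In this section and the next, $Y$ and $Z$ are disjoint vertex sets and $X=Y\cup Z$. We allow $Z=\emptyset$. A \emph{class} is a twin class of $Y$ or a twin class of $Z$. For a partial solution $P$ of $X$, the multigraph $\aux(P)$ has the classes as vertices. It has one edge (possibly a loop) for each path of $P$, joining the classes of the two ends.

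\begin{definition}
The \emph{$(Y,Z)$-signature} of $P$ consists of the number of ends of $P$ in each class, and the partition of the set of classes given by the components of $\aux(P)$.
\end{definition}

The total number of ends is $2(|X|-|E(P)|)$, so the signature determines $|E(P)|$.

\begin{lemma}\label{lem:count}
If there are $q$ classes, then there are at most $(3n)^q$ signatures.
\end{lemma}
\begin{proof}
The numbers of ends are $q$ non-negative integers with sum at most $2n$, which gives at most $\binom{2n+q}{q}$ choices. A $q$-element set has at most $q!$ partitions, since each arises from the cycles of a permutation. The product of the two bounds is at most $(2n+q)^q$, and $q\le n$.
\end{proof}

\section{Exchanging partial solutions in a Hamiltonian cycle}\label{sec:exchange}

Call an edge of $G$ \emph{free} if it lies neither inside $Y$ nor inside $Z$. A partial solution $P$ of $X$ \emph{fits} a Hamiltonian cycle $C$ if $P\subseteq C$ and every edge of $C$ not in $P$ is free. When $Z=\emptyset$, this just says that $P=C[X]$.

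\begin{lemma}\label{lem:exchange}
Let $P$ and $P'$ be partial solutions of $X$ with the same $(Y,Z)$-signature. If $P$ fits a Hamiltonian cycle $C$, then $P'$ fits a Hamiltonian cycle $C'$ with $C'-X=C-X$.
\end{lemma}
\begin{proof}
Regard each vertex outside $X$ as a class by itself, and as a one-vertex path of both $P$ and $P'$. The two signatures still agree. By the definition of twins,
\begin{equation}\tag{$*$}
\text{moving an endpoint of a free edge within its class gives a free edge of $G$.}
\end{equation}

Let $Q:=E(C)\setminus E(P)$. The edges of $Q$ are free, and in $C$ exactly one half-edge of $Q$ is attached to each end of $P$. Each class contains as many ends of $P'$ as of $P$. So we can reattach the half-edges of $Q$, each within its own class, one to each end of $P'$. The result is a $2$-regular multigraph $C'$ on $V$. By $(*)$, it consists of $P'$ and of free edges of $G$, possibly repeated. The edges outside $X$ cannot move, so $C'-X=C-X$. Choose the reattachment so that $C'$ has as few cycles as possible, counting two parallel edges as a cycle. It suffices to show that $C'$ is a single cycle; as $n\ge3$, it then has no parallel edges.

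All ends of $P'$ in one class lie on the same cycle of $C'$. Otherwise, take two such ends on different cycles, at vertices $u$ and $u'$, with attached edges $uv$ and $u'v'$. Swapping their half-edges replaces these edges by $u'v$ and $uv'$. This merges the two cycles, contrary to our choice.

We may therefore color each class that contains an end by the cycle of $C'$ on which its ends of $P'$ lie. Every cycle of $C'$ contains a path of $P'$, so it occurs as a color. Two classes joined by a path of $P'$ have the same color. Since $\aux(P)$ and $\aux(P')$ have the same components, so do two classes joined by a path of $P$. Two classes joined by an edge of $Q$ also have the same color, because the reattached edge lies on a cycle of $C'$. Now $C$ alternates between paths of $P$ and edges of $Q$, and it passes through all ends of $P$. Walking around $C$, we see that there is only one color. Hence $C'$ is a single cycle.
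\end{proof}

\section{The algorithm for Hamiltonian Cycle}\label{sec:algo}

Fix a layout of width at most $k$. Going from the leaves to the root, we compute for each node $X$ a set $\cA_X$ of partial solutions of $X$. At a leaf, $\cA_X$ consists of the one-vertex path. At a node $X$ with children $Y$ and $Z$, we do the following.
\begin{enumerate}
\item Set $\cB:=\{P_Y\cup P_Z \mid P_Y\in\cA_Y,\ P_Z\in\cA_Z\}$.
\item For each $P\in\cB$, including those inserted during this step, and each edge $e\in E\setminus E(P)$ between $Y$ and $Z$:
\begin{itemize}
\item if $P+e$ is a Hamiltonian cycle of $G$, output it and stop;
\item if $P+e$ is a partial solution whose $(Y,Z)$-signature does not yet occur in $\cB$, insert it into $\cB$.
\end{itemize}
\item Let $\cA_X$ consist of one member of $\cB$ for each $(X,\emptyset)$-signature that occurs in $\cB$.
\end{enumerate}
If the root is finished without an output, the algorithm answers \emph{no}.

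\begin{lemma}\label{lem:invariant}
Suppose that the algorithm answers no. Then for every node $X$ and every Hamiltonian cycle $C$, there is a Hamiltonian cycle $C'$ with $C'[X]\in\cA_X$ and $C'-X=C-X$.
\end{lemma}
\begin{proof}
We use induction on $X$. At a leaf, take $C'=C$. Let $X$ have children $Y$ and $Z$, and let $\cB$ be the set obtained at the end of step~(2). Consider the pairs $(P,D)$ in which $P\in\cB$ fits the Hamiltonian cycle $D$, with respect to $(Y,Z)$, and $D-X=C-X$.

Such a pair exists. Apply the induction hypothesis to $Y$ and $C$, and then to $Z$ and the resulting cycle. The second application changes nothing inside $Y$, and neither changes anything outside $X$. The final cycle $D$ thus has $D[Y]\in\cA_Y$ and $D[Z]\in\cA_Z$, and we can take $P=D[Y]\cup D[Z]$.

Choose a pair $(P,D)$ with $|E(P)|$ maximum. We claim that $P=D[X]$. If not, let $e$ be an edge of $D[X]$ not in $P$. It is free, so it joins $Y$ to $Z$, and step~(2) examined $P+e$. The algorithm did not stop, so $P+e$ is a proper subgraph of $D$. It is therefore a partial solution, and it fits $D$. By step~(2), some $P'\in\cB$ has the same $(Y,Z)$-signature as $P+e$, and hence has $|E(P)|+1$ edges. By Lemma~\ref{lem:exchange}, $P'$ fits a Hamiltonian cycle $D'$ with $D'-X=C-X$. This contradicts the choice of $(P,D)$.

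So $D[X]\in\cB$, and by step~(3) some member of $\cA_X$ has the same $(X,\emptyset)$-signature as $D[X]$. Lemma~\ref{lem:exchange}, applied with $(X,\emptyset)$ in place of $(Y,Z)$, gives the required cycle $C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm on the layout from Lemma~\ref{lem:layout}. Anything it outputs is a Hamiltonian cycle. If it answers no although $G$ is Hamiltonian, then Lemma~\ref{lem:invariant} with $X=V$ puts a cycle into $\cA_V$. This is impossible, since partial solutions are acyclic.

\medskip
\noindent{\bf Running time.}
The twin classes of all nodes are found in time $O(kn^3)$ by comparing adjacency rows. By Lemma~\ref{lem:count}, every set $\cA_X$ has at most $(3n)^k$ members. So step~(1) creates at most $(3n)^{2k}$ members of $\cB$. By the same lemma, step~(2) inserts at most $(3n)^{2k}$ more.

Testing a candidate and computing its signature takes time $O(n)$. We keep the signatures in balanced search trees of depth $O(k\log n)$, so a lookup or an insertion takes time $O(nk\log n)$. A node with $m_X$ edges between its children thus costs $O((3n)^{2k}(1+m_X)\,nk\log n)$. There are $n-1$ internal nodes, and every edge joins the children of exactly one of them. Hence $\sum_X(1+m_X)=O(n^2)$, and the total time is $O((3n)^{2k}\,n^3k\log n)$.
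\end{proof}

\section{The directed case}\label{sec:directed}

In a \emph{directed $k$-expression}, the join operation adds all arcs from the vertices labeled $i$ to the vertices labeled $j$. This case is sketched in~\cite{BergougnouxKK20} using a theorem of Fleischner~\cite{Fleischner90} in place of Kotzig's. Here it is enough to distinguish the two ends of a path.

\begin{theorem}
Let $G$ be a digraph on $n$ vertices, given together with a directed $k$-expression. In time $O((4n)^{4k}\,n^3k\log n)$, one can find a directed Hamiltonian cycle of $G$ or decide that there is none.
\end{theorem}
\begin{proof}
Require twins to have the same in-neighbors and the same out-neighbors outside their set. Then Lemma~\ref{lem:layout} and $(*)$ hold as before. Partial solutions now consist of directed paths, each with an initial end and a terminal end. Give each class two \emph{ports}, one holding its initial ends and one holding its terminal ends. Define the undirected multigraph $\aux(P)$ and the signature with ports in place of classes.

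In the proof of Lemma~\ref{lem:exchange}, reattach each half-arc within its port. Tails then go to terminal ends and heads go to initial ends, so $C'$ is a disjoint union of directed cycles. Swapping two half-arcs of one port that lie on different cycles replaces arcs $(u,v)$ and $(u',v')$ by $(u',v)$ and $(u,v')$, which merges the cycles. The coloring argument applies to ports without change.

The algorithm tries the arcs between $Y$ and $Z$ in both directions, and the proof of Lemma~\ref{lem:invariant} is unchanged. With $q\le 2n$ ports, there are at most $(2n+q)^q\le(4n)^q$ signatures. Thus $|\cA_X|\le(4n)^{2k}$ and $|\cB|\le 2(4n)^{4k}$, and the running time follows as above.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We used the expression only to obtain a layout, so Theorem~\ref{thm:main} holds for every graph given with a layout of width at most $k$. Kwon~\cite[Theorem~1.2]{Kwon26} recently showed that, in time $2^{O(k^{10})}n^2$, one can find such a layout or decide that none exists. At this additional cost, the bound of Theorem~\ref{thm:main} therefore applies to all graphs of clique-width at most $k$, with no expression supplied.

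The sets $\cA_X$ have at most $(3n)^k$ members, and the exponent doubles only when two of them are combined. Can \textsc{Hamiltonian Cycle} be solved in time $f(k)\cdot n^{k+O(1)}$ when a $k$-expression is given?

\end{document}
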